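\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title{Smooth limits of complete intersections in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in every dimension a family of smooth complex complete intersections can specialize, inside its projective space, to a smooth variety that is not a complete intersection. In dimensions $3$ to $10$ we construct such limits that are arithmetically Gorenstein and are not isomorphic to any weighted complete intersection. One of them is a Calabi--Yau fourfold in the Grassmannian $G(2,5)$.
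\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$. We call $X_0\subset\PP^N$ a \emph{smooth limit of complete intersections} of multidegree $(d_1,\dots,d_c)$ if there are a smooth connected pointed curve $(T,0)$ and a closed subscheme $\mathcal X\subset\PP^N\times T$, smooth over $T$, whose fibre over $0$ is $X_0$ and whose other fibres are complete intersections of this multidegree. The question whether $X_0$ must be a complete intersection goes back to Hartshorne \cite{Ha} (see also \cite{Mo}). In this paper we answer it negatively in every dimension. We also show that in dimensions $3,\dots,10$ the answer remains negative if weighted complete intersections are allowed.

For curves and surfaces there are classical counterexamples. Trigonal canonical curves of genus $5$, and K3 surfaces of degree $8$ on the Segre threefold, are limits of intersections of three quadrics (see \cite{PS}). The case of curves in $\PP^3$ is studied in \cite{EH}, and in positive characteristic in \cite{Ku}.

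In dimension at least three the basic examples are due to Mori \cite{Mo}. He degenerated hypersurfaces of composite degree to cyclic covers of hypersurfaces, and he introduced weighted complete intersections, a class that contains these limits. On Mori's limits the hyperplane bundle is no longer very ample, so they are limits only as abstract varieties. Other abstract limits are known for curves and surfaces \cite{Gr}, \cite[Thm.~6.15]{DLT}, while Ottem and Schreieder \cite{OS} proved that quintic and septic threefolds have no smooth limits other than hypersurfaces. As far as we know, two questions were left open in dimension at least three. Is an embedded smooth limit a complete intersection? Is a smooth limit at least a weighted complete intersection?

For the first question we use Mori's degeneration with many equations. With enough equations the additional weighted coordinate can be projected away without creating double points. This gives, for every $n\geq1$, a smooth limit of dimension $n$ in $\PP^{2n+2}$ that is not a complete intersection (Theorem \ref{all}).

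The second question needs a different construction. We start with the affine cone $A$ over one of the homogeneous varieties $\Sigma$ of Table \ref{table}. We give degree $0$ to the highest weight coordinate $t$, and substitute general forms of suitable positive degrees for the other coordinates. For $t\neq0$ we obtain a complete intersection, because the open cell of $\Sigma$ is a graph. For $t=0$ none of the equations of $A$ can be omitted. The limit is smooth as long as its dimension is smaller than the codimension of the singular locus of the divisor $t=0$. In the table, exponents denote repeated degrees.

\begin{table}[h]
\caption{The homogeneous varieties and the limits}\label{table}
\begin{center}
\renewcommand*{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$k$ & group & $\Sigma$ & quadrics & multidegree & dimension\\
 & & & through $\Sigma$ & & of the limit\\ \hline
2 & $D_5$ & $\Sigma^{10}\subset\PP^{15}$ & 10 & $(2^5)$ & $3\leq n\leq4$\\ \hline
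3 & $E_6$ & $\Sigma^{16}\subset\PP^{26}$ & 27 & $(2^{10})$ & $3\leq n\leq6$\\ \hline
4 & $E_7$ & $\Sigma^{27}\subset\PP^{55}$ & 133 & $(2^{27},3)$ & $3\leq n\leq8$\\ \hline
5 & $E_8$ & $\Sigma^{57}\subset\PP^{247}$ & 3876 & $(2^{133},3^{56},4)$ & $3\leq n\leq10$\\ \hline
\end{tabular}
\end{center}
\end{table}

In each dimension $3\leq n\leq10$ we obtain infinitely many families of smooth arithmetically Gorenstein limits that are not isomorphic to weighted complete intersections (Theorems \ref{spinor} and \ref{main}). The simplest one is a degeneration of the Calabi--Yau fourfold cut out by five quadrics (Proposition \ref{CY}). Passing to cones, we find that an isolated complete intersection singularity and a singularity that is not a complete intersection can have the same contact link, in all dimensions from $4$ to $11$ (Proposition \ref{links}).

Pulling back the equations of a homogeneous variety is the method of formats \cite{CR,QS,BKZ}. The use of an entry of degree $0$ as a deformation parameter comes from the work of Griffin \cite{Gr} and Reid on quintics, where the threefold limit has nodes (see \cite{OS}). Related degenerations of intersections of two homogeneous varieties to zero loci of vector bundles are found in \cite{IIM,Ma}.

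Our results do not decide the second question for $n\geq11$. They also leave open the case of curves in $\PP^3$ and Mori's question on hypersurfaces of prime degree.

\section{Limits of arbitrary dimension}

We begin with Mori's construction. Let $b\geq2$ and $N=n+c$. Consider the weighted projective space $\PP(1^{N+1},b)$ with coordinates $z_0,\dots,z_N,u$. The complement of the vertex $z=0$ is the total space of $\OO_{\PP^N}(b)$. Let $g(z)$ be a general form of degree $b$, and let $f_i(z,u)$ be general weighted forms of degrees $d_i$. We define
\[
\mathcal Y=\{tu=g(z),\ f_1(z,u)=\dots=f_c(z,u)=0\}\subset\PP(1^{N+1},b)\times\CC .
\]

\begin{theo}\label{all}
Let $n\geq1$ and $c\geq n+2$. Suppose that $d_i>b$ for all $i$ and that $b$ divides $d_1$. Then the projection from the vertex embeds the fibre $Y_0$ in $\PP^N$. Its image $X_0$ is a smooth limit of complete intersections of dimension $n$ and multidegree $(d_1,\dots,d_c)$, and $X_0$ is not a complete intersection.
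\end{theo}

\begin{proof}
The form $f_1$ contains the monomial $u^{d_1/b}$. Hence $\mathcal Y$ misses the vertex, and the projection $\pi\colon\mathcal Y\to\PP^N\times\CC$ is finite.

The fibre $Y_0$ is nonempty, because it is defined by $c+1\leq N$ weighted forms. It lies in the total space $L$ of $\OO_Z(b)$, where $Z=\{g=0\}\subset\PP^N$ is a smooth hypersurface. The weighted forms of degree $d_i$ have no base points on $L$, so by Bertini's theorem $Y_0$ is smooth of dimension $n$. Thus the $c+1$ equations of $Y_0$ have independent differentials along $Y_0$, and $\mathcal Y\to\CC$ is smooth there. Being proper, it is smooth of relative dimension $n$ over a Zariski neighbourhood $T$ of $0$.

We claim that all fibres of $\pi$ have length at most $1$. For $t\neq0$ this follows from the equation $u=g/t$. For $t=0$, consider the subschemes $D$ of length $2$ contained in fibres of $L\to Z$. They form a family of dimension
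\[
\dim Z+2=n+c+1.
\]
If $z_j\neq0$ on $D$, the forms $z_j^{d_i}$ and $z_j^{d_i-b}u$ restrict to a basis of $H^0(\OO_D(d_i))$. So vanishing on $D$ imposes $2c$ independent linear conditions on $(f_1,\dots,f_c)$. Since $2c>n+c+1$, a general $Y_0$ contains no such $D$. This proves the claim.

It follows that $\pi$ is a closed immersion. For $t\in T\setminus\{0\}$, the image of $Y_t$ is the complete intersection defined by the forms $f_i(z,g(z)/t)$.

Finally, the ring $B=\CC[z,u]/(g,f_1,\dots,f_c)$ is Cohen--Macaulay of dimension $n+1\geq2$. Therefore $B=\bigoplus_jH^0(X_0,\OO(j))$. Since all $d_i>b$, its only relation of degree $b$ is $g$. Hence the section $u\in H^0(X_0,\OO(b))$ is not the restriction of a form on $\PP^N$. On a complete intersection of positive dimension every section of $\OO(b)$ is such a restriction.
\end{proof}

\begin{rema}
For instance, $b=2$ and the multidegree $(4,3^{n+1})$ give a limit $X_0\subset\PP^{2n+2}$. Thus in every dimension the complete intersections fail to form a closed subset of the Hilbert scheme of smooth subvarieties.
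\end{rema}

\section{Limits of dimension $\leq4$}

The limits above are still weighted complete intersections. Following \cite{Mo}, we use this name for a smooth variety $Y=\operatorname{Proj}B$ such that $B$ is the quotient of a positively graded polynomial ring by a homogeneous regular sequence and $\CC^*$ acts freely on $\operatorname{Spec}B$ outside the vertex. If $\dim Y\geq3$, then by \cite[\S3]{Mo}
\begin{equation}\label{wci}
\Pic Y=\ZZ\cdot\OO_Y(1),\qquad B=\bigoplus_jH^0(Y,\OO_Y(j)).
\end{equation}

Let $x=(x_{ij})$ be a skew-symmetric $5\times5$ matrix. Let $p(x)$ be the vector of its $4\times4$ Pfaffians, with signs chosen so that $x\,p(x)=0$, and let $y=(y_1,\dots,y_5)^T$. The ten quadrics
\begin{equation}\label{ten}
ty=p(x),\qquad xy=0
\end{equation}
minimally generate the ideal of the cone over the spinor tenfold. This cone is Gorenstein of codimension $5$ in $\CC^{16}$ (see \cite{Mu,CR}).

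Choose positive integers $d_1,\dots,d_5$ with even sum $2\sigma$, such that $d_i+d_j<\sigma$ for $i\neq j$. We put
\begin{equation}\label{weights}
\deg t=0,\qquad\deg x_{ij}=\sigma-d_i-d_j,\qquad\deg y_i=d_i.
\end{equation}
The equations \eqref{ten} are then homogeneous, of degrees $d_i$ and $\sigma-d_i$. Substituting general forms of degrees \eqref{weights} on $\PP^{n+5}$ for the $x_{ij}$ and $y_i$, we obtain a subscheme $X_t\subset\PP^{n+5}$ for each $t\in\CC$.

\begin{theo}\label{spinor}
For $n=3,4$ the scheme $X_0$ is a smooth limit of complete intersections of multidegree $(d_1,\dots,d_5)$. It is arithmetically Gorenstein and is not isomorphic to a weighted complete intersection.
\end{theo}

We deduce this from a lemma that will also serve in the next section. Let $A\subset\CC\times\CC^m$ be an irreducible affine variety of codimension $c$ that is a cone in the usual sense. Denote the coordinates by $t,w_1,\dots,w_m$, and the scheme-theoretic fibres of $t$ by $A_t\subset\CC^m$. Suppose that the ideal of $A$ is also homogeneous for a grading with $\deg t=0$ and $\deg w_i=a_i>0$. For $N=n+c$ and
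\[
F\in\mathcal F=\bigoplus_{i=1}^mH^0(\PP^N,\OO(a_i)),
\]
viewed as a map $\CC^{N+1}\to\CC^m$, let $X_t\subset\PP^N$ be the scheme defined by the cone $F^{-1}(A_t)$.

\begin{lemm}\label{criterion}
Let $n\geq3$ and suppose that
\begin{enumerate}
\item $A$ is Gorenstein, and its ideal needs more than $c$ generators;
\item for $t\neq0$, the ideal of $A_t$ is generated by $c$ weighted forms of positive degrees $d_1,\dots,d_c$;
\item $\Sing A_0$ has codimension at least $n+1$ in $A_0$.
\end{enumerate}
Then for general $F$ the scheme $X_0$ is a smooth limit of complete intersections of dimension $n$ and multidegree $(d_1,\dots,d_c)$. It is arithmetically Gorenstein, its ideal has as many minimal generators as that of $A$, and it is not isomorphic to a weighted complete intersection.
\end{lemm}

\begin{proof}
By (2) the function $t$ does not vanish identically on $A$, so $A_0$ has pure codimension $c$ in $\CC^m$. Put $U=\CC^{N+1}\setminus\{0\}$. We first show that a general $F$ has the following property:
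\begin{equation}\label{good}
\begin{gathered}
F(U)\cap\Sing A_0=\emptyset,\text{ and}\\
U\cap F^{-1}(A_0)\text{ is smooth of codimension }c\text{ at each of its points.}
\end{gathered}
\end{equation}
For fixed $z\in U$ the linear map $F\mapsto F(z)$ is surjective. Hence the evaluation map $e\colon\mathcal F\times U\to\CC^m$ is smooth, and by (3)
\[
\dim e^{-1}(\Sing A_0)\leq\dim\mathcal F+(N+1)-c-(n+1)=\dim\mathcal F.
\]
The nonempty fibres of $e^{-1}(\Sing A_0)\to\mathcal F$ are stable under $\CC^*$, so they have positive dimension. This map is therefore not dominant. Next, $e^{-1}(A_0\setminus\Sing A_0)$ is smooth of codimension $c$, and generic smoothness applied to its projection to $\mathcal F$ gives \eqref{good}. From now on we use only this property of $F$.

The schemes $X_t$ are the fibres of a closed subscheme $\mathcal X\subset\PP^N\times\CC$. For $t\neq0$ they are defined by $c\leq N$ forms, so they are nonempty. By properness $X_0$ is nonempty too. Let $z\in U$ represent a point of $X_0$. The Cartier divisor $A_0\subset A$ is smooth at $F(z)$. Hence $A$ is smooth there, and is locally defined by $c$ equations. By \eqref{good}, the pull-backs of these equations have independent differentials with respect to $z$. So $\mathcal X\to\CC$ is smooth of relative dimension $n$ along $X_0$, and thus over a Zariski neighbourhood $T$ of $0$. By (2), the fibres over $T\setminus\{0\}$ are complete intersections of the required multidegree.

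Let us now describe the coordinate ring of $X_0$. Put $S=\CC[z_0,\dots,z_N]$, with irrelevant ideal $\mathfrak m$, and let $J\subset S$ be the ideal of the scheme $F^{-1}(A_0)$. It has height $c$. We use the following form of generic perfection \cite[Thm.~3.5]{BV}: a free resolution of length $c$ of a module of grade $c$ remains a resolution after a base change, provided that the resulting module is nonzero and has grade at least $c$. We apply it to the minimal free resolution of $\CC[A]$ and to the homomorphism
\[
\CC[t,w]\longrightarrow S_{\mathfrak m},\qquad t\mapsto0,\quad w\mapsto F(z).
\]
All variables are mapped into $\mathfrak m$, so the resolution of $(S/J)_{\mathfrak m}$ that we obtain is minimal. Thus $R=S/J$ is Gorenstein, and $J$ has as many minimal generators as the ideal of $A$. By (1), $R$ is not a complete intersection ring, and this property does not depend on the presentation of $R$. Since $R$ has depth $n+1\geq2$, the ideal $J$ is saturated and $R=\bigoplus_jH^0(X_0,\OO(j))$.

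Finally, by the Lefschetz theorem we have $H^1(X_t,\ZZ)=0$ and $H^2(X_t,\ZZ)=\ZZ\cdot c_1(\OO(1))$ for $t\in T\setminus\{0\}$. By Ehresmann's theorem the same holds for $t=0$, so $\Pic X_0=\ZZ\cdot\OO(1)$. An isomorphism of $X_0$ with a weighted complete intersection $\operatorname{Proj}B$ would identify the ample generators of the Picard groups. By \eqref{wci} it would give $R\simeq B$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spinor}]
We apply Lemma \ref{criterion} to the cone \eqref{ten} with the grading \eqref{weights}. Condition (1) was recalled above. For $t\neq0$ the equations $ty=p(x)$ imply $xy=0$, which gives (2).

The scheme $A_0=\{p(x)=0,\ xy=0\}\subset\CC^{15}$ has pure dimension $10$. On the open set $x_{12}\neq0$, three of the Pfaffians express $x_{34},x_{35},x_{45}$ in terms of the other entries of $x$. The first two equations of $xy=0$ express $y_1,y_2$ in terms of these entries and $y_3,y_4,y_5$. Thus the Jacobian matrix has rank at least $5$, and $A_0$ is smooth there. By symmetry $\Sing A_0\subset\{x=0\}\simeq\CC^5$. This locus has codimension $5$ in $A_0$, so (3) holds for $n\leq4$.
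\end{proof}

For $d_1=\dots=d_5=2$ and $n=4$ the limit has a simple geometric description. Denote by $\mathcal S$ the tautological subbundle of rank $2$ on $G(2,5)\subset\PP^9$.

\begin{propo}\label{CY}
Every smooth fourfold $X_0\subset G(2,5)$ that is the zero scheme of a section of $\mathcal S^\vee(2)$ is a smooth limit of complete intersections of five quadrics in $\PP^9$. It is a Calabi--Yau fourfold whose ideal is minimally generated by five quadrics and five cubics, and it is not isomorphic to a weighted complete intersection.
\end{propo}

\begin{proof}
Take the $x_{ij}$ to be the coordinates of $\PP^9$, so that $p(x)=0$ defines $G(2,5)$. On the Grassmannian the map $x\colon\OO^5\to\OO(1)^5$ factorizes as
\[
\OO^5\twoheadrightarrow\mathcal S^\vee\simeq\mathcal S(1)\hookrightarrow\OO(1)^5,
\]
where the last arrow is the inclusion of a subbundle. Hence for a vector $y$ of five quadrics, the equations $xy=0$ define the zero scheme of the image of $y$ in $H^0(\mathcal S^\vee(2))$. By the Borel--Weil theorem this space is an irreducible $SL_5$-module, so every section arises in this way.

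Since $x\neq0$ on $U$, the map $F=(x,y)$ satisfies \eqref{good} whenever the zero scheme is a smooth fourfold. The proof of Lemma \ref{criterion} therefore applies. The canonical bundle of $X_0$ is trivial because $\det\mathcal S^\vee(2)=\OO(5)$. Its fundamental group and Hodge numbers are those of the intersection of five quadrics.
\end{proof}

\begin{rema}
The quadrics containing $X_0$ cut out the six-dimensional Grassmannian. So among smooth projectively normal Calabi--Yau fourfolds of Picard number one, the property of being cut out by quadrics is not preserved by specialization.
\end{rema}

\section{Limits of dimension $\leq10$}

Let $G$ be a simply connected simple group of type $D_5$, $E_6$, $E_7$ or $E_8$, and let $k=2,3,4,5$ respectively. The Dynkin diagram of $G$ has an arm $\alpha_1,\dots,\alpha_k$, where $\alpha_1$ is an end and $\alpha_k$ is the branch node. We normalize the scalar product so that roots have square $2$.

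Let $\omega$ be the fundamental weight of $\alpha_1$, and let $V$ be the corresponding irreducible module, with highest weight vector $v$. The orbit $\Sigma=G[v]$ is the variety of Table \ref{table}: the spinor tenfold, the Cayley plane, the Freudenthal variety or the adjoint variety of $E_8$. Let $A\subset V$ be the cone over $\Sigma$. Let $t$ be the linear form with $t(v)=1$ that vanishes on the other weight spaces.

By the \emph{level} of a weight $\mu$ of $V$ we mean the coefficient of $\alpha_1$ in $\omega-\mu$. This defines a grading $V=\bigoplus_{j\geq0}V_j$ with $V_0=\CC v$. In the four cases the dimensions of the pieces are
\begin{equation}\label{levels}
(1,10,5),\quad(1,16,10),\quad(1,27,27,1),\quad(1,56,134,56,1).
\end{equation}
The operator acting by $s^j$ on $V_j$ is the product of a scalar and an element of the maximal torus. So the ideal of $A$ is homogeneous for this grading.

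\begin{theo}\label{main}
Let $3\leq n\leq2k$, let $(d_1,\dots,d_c)$ be the multidegree in the row $k$ of Table \ref{table}, and let $a\geq1$ be an integer. Then the complete intersections of dimension $n$ and multidegree $(ad_1,\dots,ad_c)$ have a smooth arithmetically Gorenstein limit that is not isomorphic to a weighted complete intersection.
\end{theo}

The proof rests on two lemmas describing the fibres $A_t$.

\begin{lemm}\label{cell}
For $t\neq0$ the ideal of $A_t\subset\bigoplus_{j\geq1}V_j$ is generated by weighted forms of the degrees $d_1,\dots,d_c$ listed in Table \ref{table}, where $c$ is the codimension of $\Sigma$.
\end{lemm}

\begin{proof}
Since $A$ is a cone, we have $A\cap\{t\neq0\}\simeq\CC^*\times A_1$. So $A_1$ is reduced, and it is enough to consider $t=1$.

Let $\mathfrak n=\bigoplus_{j\geq1}\mathfrak n_j$, where $\mathfrak n_j$ is the sum of the root spaces of the roots with coefficient $-j$ at $\alpha_1$. By the Bruhat decomposition $A_1=\exp(\mathfrak n)v$. The map $\xi\mapsto\xi v$ is injective and sends $\mathfrak n_j$ into $V_j$. Choose a graded complement $V'$ of $\mathfrak nv$ in $\bigoplus_{j\geq1}V_j$, and write
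\[
\exp(\xi)v=v+\varphi(\xi)+\psi(\xi),\qquad\varphi(\xi)\in\mathfrak nv,\quad\psi(\xi)\in V'.
\]
The polynomial maps $\varphi$ and $\psi$ respect the gradings. The component of level $j$ of $\varphi(\xi)$ is $\xi_jv$ plus a polynomial in the $\xi_i$ with $i<j$. Hence $\varphi$ is an isomorphism, and $A_1$ is the graph of $\psi\circ\varphi^{-1}$. It is defined by $\dim V'_j$ equations of degree $j$, for each $j$.

For $D_5$, $E_6$ and $E_7$ we have $\mathfrak nv=V_1$. For $E_8$ we have $\dim\mathfrak n_1=56$ and $\dim\mathfrak n_2=1$. The multidegrees now follow from \eqref{levels}.
\end{proof}

\begin{lemm}\label{singular}
The singular locus of $A_0$ has codimension at least $2k+1$ in $A_0$.
\end{lemm}

\begin{proof}
The vertex has codimension $\dim\Sigma\geq2k+1$ in $A_0$. At any other point $w$ the cone $A$ is smooth, with tangent space $\mathfrak gw$, where $\mathfrak g$ is the Lie algebra of $G$. So it is enough to show that
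\[
Z=\{[w]\in\Sigma\colon t(\mathfrak gw)=0\}
\]
has codimension at least $2k+2$ in $\Sigma$.

The form $t$ is an eigenvector of the opposite Borel subgroup $B^-$. Hence $Z$ is a union of Schubert cells $B^-[v_\mu]$, where $\mu$ lies in the orbit of $\omega$ under the Weyl group and $v_\mu$ has weight $\mu$. The codimension of such a cell is the least number $\ell(\mu)$ of simple reflections needed to take $\omega$ to $\mu$.

Put $\gamma=\omega-\mu$. The equality $(\mu,\mu)=(\omega,\omega)$ gives $(\gamma,\gamma)=2(\omega,\gamma)$, which is twice the level of $\mu$. If the level is $0$, then $\mu=\omega$ and $[v_\mu]\notin Z$. If the level is $1$, then $\gamma$ has square $2$, so it is a root. Moreover $(\mu,\gamma)=-1$. The root vector of $\gamma$ therefore takes $v_\mu$ to a nonzero multiple of $v$, and again $[v_\mu]\notin Z$. It remains to prove that $\ell(\mu)\geq2k+2$ when $\mu$ has level at least $2$.

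Choose a shortest chain of simple reflections
\[
\omega=\mu_0,\ \mu_1,\ \dots,\ \mu_\ell=\mu.
\]
Each step subtracts a positive multiple of a simple root, and $\mu_1=\omega-\alpha_1$. Let $h<\ell$ be the last index for which $\mu_h$ has level $1$. For $1\leq j\leq h$ the vector $\beta_j=\omega-\mu_j$ is a root with coefficient $1$ at $\alpha_1$.

For $2\leq j\leq h$, the step $j$ is the reflection in a simple root $\alpha\neq\alpha_1$, and $(\beta_{j-1},\alpha)=-(\mu_{j-1},\alpha)<0$. Since the root system is simply laced and both roots are positive,
\begin{equation}\label{step}
(\beta_{j-1},\alpha)=-1,\qquad\beta_j=\beta_{j-1}+\alpha.
\end{equation}
In particular the sum of the coefficients of $\beta_h$ is $h$.

The step $h+1$ is the reflection in $\alpha_1$. If $m_2$ denotes the coefficient of $\alpha_2$ in $\beta_h$, then
\[
0<(\mu_h,\alpha_1)=1-(2-m_2).
\]
Thus $m_2\geq2$. Let $j_2\leq h$ be the step at which the coefficient of $\alpha_2$ in $\beta_j$ passes from $1$ to $2$.

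We now move along the arm. Suppose that we have found steps $j_2>\dots>j_i$ at which the coefficients of $\alpha_2,\dots,\alpha_i$ pass from $1$ to $2$. By \eqref{step}, the coefficients of the neighbours of $\alpha_i$ in $\beta_{j_i-1}$ add up to $3$. The coefficient of $\alpha_{i-1}$ in this root is at most $1$. For $i=2$ this holds because the level is $1$, and for $i>2$ because $j_i<j_{i-1}$. So the other neighbours of $\alpha_i$ contribute at least $2$. If $i<k$, the only other neighbour is $\alpha_{i+1}$, and we find $j_{i+1}<j_i$. If $i=k$, the other neighbours lie outside the arm.

We conclude that $\beta_h$ has coefficient $1$ at $\alpha_1$, has coefficient at least $2$ at each of $\alpha_2,\dots,\alpha_k$, and has coefficients adding up to at least $2$ outside the arm. Hence
\[
\ell\geq h+1\geq\bigl(1+2(k-1)+2\bigr)+1=2k+2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
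By the Borel--Weil--Bott theorem, $\Sigma$ is projectively normal and $H^i(\Sigma,\OO(j))=0$ for $0<i<\dim\Sigma$ and all $j$. Its canonical bundle is a power of $\OO(1)$. Therefore $A$ is Gorenstein.

The ideal of $A$ contains no linear forms. The number of independent quadrics in it is the dimension of $\operatorname{Sym}^2V$ minus that of the irreducible module of highest weight $2\omega$. In the four cases this is
\[
136-126,\qquad378-351,\qquad1596-1463,\qquad30876-27000.
\]
These numbers, $10$, $27$, $133$ and $3876$, exceed the codimensions $5$, $10$, $28$ and $190$. So condition (1) of Lemma \ref{criterion} holds.

We give degree $aj$ to the coordinates on $V_j$. Conditions (2) and (3) then follow from Lemmas \ref{cell} and \ref{singular}, and Lemma \ref{criterion} gives the theorem.
\end{proof}

\begin{rema}
One can append arbitrary further degrees to the multidegrees of Theorems \ref{spinor} and \ref{main}. To append $d$, replace $A$ by $A\times\{0\}$ and give degree $d$ to the new coordinate. This preserves the three conditions of Lemma \ref{criterion}.
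\end{rema}

We end with the local form of the theorem.

\begin{propo}\label{links}
In each dimension from $4$ to $11$ there is a flat family of homogeneous isolated Gorenstein singularities $(C_t,0)$, with pairwise contactomorphic links, such that $C_t$ is a complete intersection exactly when $t\neq0$.
\end{propo}

\begin{proof}
Take $k=5$ and $3\leq n\leq10$, and put $C_t=F^{-1}(A_t)\subset\CC^{N+1}$ for $t\in T$. By the proof of Lemma \ref{criterion}, $C_t$ is the cone over the smooth variety $X_t$. It is Gorenstein of dimension $n+1$, and it is a complete intersection exactly when $t\neq0$. The total space of the family is a pull-back of $A$ of codimension $c$, so it is Cohen--Macaulay by generic perfection. As the fibres have constant dimension and $T$ is smooth, the family is flat.

The link of $C_t$ is the unit circle bundle of $\OO(-1)$ over $X_t$, with the contact structure induced from the sphere $S^{2N+1}$. These links form a smooth family of closed contact manifolds over the connected base $T$. By Gray's stability theorem they are contactomorphic.
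\end{proof}

\end{document}
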